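# Ultimate Limit of Non-Markovian Sensing of a Quantum Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor that forms a bound state with a quantum reservoir can measure its spectral density with a quantum Fisher information proportional to $NT^2$, where $N$ is the photon number and $T$ the encoding time. We determine the long-time optimum over all protocols, including ancillas, feedback and error correction, for a sensor that holds at most $N$ photons. The $T^2$ law turns out not to be the limit. For the position of a band edge with exponent $s\in(-1,1)$, the optimum scales as $N^2T^{4-2s}/\ln^{2-2s}(NT)$, which is $N^2T^5/\ln^3(NT)$ for a photonic crystal. For the coupling, cutoff and exponent of an Ohmic-family reservoir it scales as $N^2T^2$, with no threshold on the coupling. We obtain the exact prefactors for large $N$, and fix them within a factor of 16 for every $N$. A logarithmically chirped Ramsey sequence attains these limits. Its optimality follows from a general precision bound, derived by continuing the influence functional to complex parameter values.

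---

***Introduction.—*** Quantum sensing asks how precisely a quantity can be measured with a given energy and time. When the quantity belongs to a quantum reservoir, the coupling that carries the signal also decoheres the sensor. The spectral density is the main example, because it fixes the decoherence that any control scheme has to fight. For a Markovian reservoir, the quantum Fisher information (QFI) about the loss rate grows at most as $NT$ under any control, where $N$ is the photon number of the sensor and $T$ the encoding time [1,2].

Reservoir memory changes this. Wu, Bai and An showed that a sensor-reservoir bound state of energy $E_b$ and weight $Z$ gives

$$\mathcal F_\theta\simeq \frac{4Z^2}{1-Z^2}\,(\partial_\theta E_b)^2\,\bar n\,T^2$$

for a squeezed vacuum with $\bar n\gg1$ photons [3]. Related schemes use two-level sensors [4] or other couplings [5]. For the different task of estimating the sensor's own frequency, Heisenberg scaling under non-Markovian noise has been recovered by Floquet driving [6], error correction [7] and Zeno control [8]. General upper bounds with memory are available for discrete-time processes [9,10]. They take the form of semidefinite programs, and those that remain tractable at long times are not guaranteed to be tight. To our knowledge, the best precision with which a continuum with long memory can be sensed has remained unknown, even in its scaling.

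Here we solve this problem at long times for the Ohmic family and its band-edge generalization. We give a scheme whose QFI is quadratic in $N$ and, at a band edge, grows faster than $T^2$. We then prove that no adaptive protocol improves its powers, its logarithm, or its large-$N$ prefactor. Complete derivations are in the Supplemental Material (SM).

***Quantum parameter estimation.—*** Let a dot denote $\partial_\theta$. The error of a locally unbiased estimate of $\theta$ from one copy of $\varrho_\theta$ obeys $\delta\theta\ge\mathcal F_\theta^{-1/2}$ [11], where

$$\mathcal F_\theta=\sup_{X=X^\dagger}\big[2\,\mathrm{Tr}(X\dot\varrho)-\mathrm{Tr}(\varrho X^2)\big].\tag{1}$$

We use two consequences of Eq. (1). The QFI is lower semicontinuous in $(\varrho,\dot\varrho)$. It also obeys $\mathcal F_\theta\le4\|\dot\Psi\|^2$ for every curve of vectors $\Psi$ whose partial trace reproduces $\varrho$ and $\dot\varrho$ [12]. As usual in local estimation, a protocol may be tuned to the nominal value of $\theta$, but is held fixed when $\theta$ is varied.

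***Controlled sensing of a dissipative reservoir.—*** We add control to the Hamiltonian of Ref. [3] ($\hbar=1$):

$$H(t)=H_c(t)+\sum_k\omega_kb_k^\dagger b_k+\sum_kg_k(ab_k^\dagger+a^\dagger b_k).\tag{2}$$

The reservoir starts in vacuum and cannot be accessed directly. The resource is the occupation of the sensor, as in Ref. [2]. We impose it as a cap, $a=\sum_{n=1}^N\sqrt n\,|n-1\rangle\langle n|$, so $N=1$ is a two-level sensor.

The $\theta$-independent Hamiltonian $H_c(t)$ includes $\omega_0a^\dagger a$. It acts with arbitrary strength on the sensor and on a noiseless ancilla of any finite dimension. By deferring measurements, this covers feedback, resets and error correction. Let $\mathcal F^\star_\theta(N,T)$ be the supremum of the final sensor-ancilla QFI over all ancillas, initial states and controls.

We take the spectral density

$$J(\omega)=A\,(\omega-\omega_u)^s\,e^{-(\omega-\omega_u)/\omega_c}\quad(\omega>\omega_u),\qquad A=\eta\,\omega_c^{1-s},\tag{3}$$

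with $J=0$ below the edge $\omega_u$ and $s>-1$. The Ohmic family has $\omega_u=0$ and $s>0$. The photonic-crystal edge considered in Ref. [3] has $s=-1/2$. The memory kernel and the self-energy are

$$\nu(\tau)=\int J(\omega)e^{-i\omega\tau}d\omega,\qquad\Sigma(E)=\int\frac{J(\omega)\,d\omega}{E-\omega}.\tag{4}$$

We also need the largest mean field of the sensor, $r_N=\max_\chi|\langle\chi|a|\chi\rangle|$. It satisfies $r_N^2\ge N/4$, and $r_N^2/N\to1$ as $N\to\infty$.

Our main result is the following. *Let $T\to\infty$ for a fixed reservoir, with $N\ge1$ fixed or varying subject to $\ln N=O((\omega_cT)^{1/4})$. Then*

$$[1-o(1)]\,r_N^4\,\mathcal G_\theta^2\;\le\;\mathcal F_\theta^\star(N,T)\;\le\;[1+o(1)]\,N^2\,\mathcal G_\theta^2\tag{5}$$

*in the two cases below. In particular, $\mathcal F^\star_\theta/(N^2\mathcal G_\theta^2)\to1$ if also $N\to\infty$.*

*(a) Singular parameters. With $L=\ln[N(\omega_cT)^{1-s}]$ and $\mathrm B$ the Euler beta function,*

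$$\mathcal G_\theta=|c|\;\mathrm B(1+\gamma,1+\gamma)\;T^{1+\gamma}\Big(\frac{2\pi}{L}\Big)^{\gamma},\tag{6}$$

$$(\gamma,c)=\begin{cases}\big(1-s,\ A\,\Gamma(1+s)\Gamma(1-s)\big),&\theta=\omega_u,\ -1<s<1,\\[2pt]\big(-s,\ -\tfrac A\eta\,\Gamma(1+s)\Gamma(-s)\big),&\theta=\eta,\ -1<s<0.\end{cases}\tag{7}$$

*(b) Regular parameters. For $\theta=\eta$, $\omega_c$ or $s$, with $s>0$,*

$$\mathcal G_\theta=T\Big[\sup_{E<\omega_u}\dot\Sigma(E)-\inf_{E<\omega_u}\dot\Sigma(E)\Big].\tag{8}$$

To explain Eq. (5), put $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and define, on $L^2[0,T]$,

$$(Rf)(t)=\int_0^t\nu(t-t')f(t')\,dt',\qquad Vf=\sqrt J\,\hat f,\qquad C=V^\dagger V=R+R^\dagger.\tag{9}$$

The operator $R$ is the response of the reservoir. The function $Vf$ is the field emitted by a sensor of amplitude $f(t)$.

Consider first the lower bound in case (a). An ancilla qubit selects whether the sensor stays empty or follows a prescribed amplitude $\alpha(t)$. Interference of the two branches gives

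$$\mathcal F_\theta^\star\ge|\langle\alpha,\dot R\alpha\rangle|^2\,e^{-\|V\alpha\|^2}.\tag{10}$$

This is a continuum version of geometric-phase sensing with a qubit and an oscillator [13]. The damping exponent is the spectral overlap familiar from decoherence control [14].

At a small detuning $\Delta$ below the edge, the signal accumulates at the rate $|\alpha|^2\dot\Sigma\simeq|\alpha|^2c\,\Delta^{-\gamma}$. One should therefore approach the edge as closely as possible without leaving a photon behind. The optimal compromise is the chirp

$$\alpha(t)=r_N\,e^{-i\omega_ut}\Big(\frac t{T-t}\Big)^{i\lambda},\qquad\Delta(t)=\frac{\lambda T}{t(T-t)}.\tag{11}$$

It leaves at most $e^{L-[2\pi-o(1)]\lambda}$ photons in the reservoir. For $\lambda$ slightly above $L/2\pi$ the fringe visibility tends to one, and $\int_0^T|c|\Delta(t)^{-\gamma}dt$ gives Eq. (6). In case (b), the two branches are driven near the frequencies that extremize $\dot\Sigma$.

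The upper bound rests on an inequality that is not tied to Eq. (3). *Let $\nu$ be the kernel of any vacuum reservoir, differentiable in $\theta$ as an element of $L^1[0,T]$. Suppose that*

$$\dot R=V^\dagger Y+iK,\qquad K=K^\dagger,\qquad-w_-\le K\le w_+,\tag{12}$$

*where $Y$ is bounded and $w_\pm(t)\ge0$ are bounded multiplication operators. Then*

$$\sqrt{\mathcal F_\theta^\star}\;\le\;N\int_0^T(w_++w_-)\,dt+22\sqrt{NT}\,\|Y\|.\tag{13}$$

The part $V^\dagger Y$ of the signal is accompanied by emission and contributes only at the shot-noise level. Only $K$ accumulates coherently. This division is a non-Markovian counterpart of the Hamiltonian-not-in-Lindblad-span criterion [15], but $Y$ and $K$ may be nonlocal in time and need not be causal. In the SM we construct a decomposition for which Eq. (13) gives the right side of Eq. (5).

***Explicit results.—*** The table evaluates Eq. (5) for large $N$. The bound-state scheme of Ref. [3] scales as $\bar nT^2$ in every row.

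| Reservoir | $\theta$ | $\mathcal F^\star_\theta$ |
|---|---|---|
| $s=-1/2$ | $\omega_u$ | $\dfrac{9\pi^7}{8192}\,\dfrac{A^2N^2T^5}{L^3}$ |
| $s=-1/2$ | $\eta$ | $\dfrac{\pi^5}{32}\,\dfrac{A^2N^2T^3}{\eta^2L}$ |
| $s=0$ | $\omega_u$ | $\dfrac{\pi^2}{9}\,\dfrac{A^2N^2T^4}{L^2}$ |
| $s=1/2$ | $\omega_u$ | $\dfrac{\pi^5}{128}\,\dfrac{A^2N^2T^3}{L}$ |
| any $s>0$ | $\eta$ | $\omega_c^2\,\Gamma(s)^2N^2T^2$ |

Since $r_N^4\ge N^2/16$, the same orders hold for every $N$. A single two-level sensor with one ancilla qubit thus obtains a QFI of order $T^5/\ln^3T$ for a photonic band edge, and no protocol can remove the logarithm. None of these results requires the bound-state condition $\omega_0\le\eta\omega_c\Gamma(s)$ of Ref. [3].

***Discussion and conclusions.—*** Growth beyond $T^2$ is known for time-dependent signals [16]. Here the reservoir is static, and the gain comes from photons that the drive stores in it and later retrieves. For $\theta=\omega_u$, the mean number of photons in the sensor and reservoir together stays below $\mathcal N=O(N(\omega_cT/L)^{1-s})$, and the QFI is of order $\mathcal N^2T^2$. In case (b), the order $N^2T^2$ is reached with $\mathcal N=O(N)$. In these cases the scheme therefore improves on $\bar nT^2$ even if the stored photons are counted.

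The gain does not depend on truncating the sensor. For the harmonic sensor of Ref. [3], a finite linear drive conditioned on a qubit reaches $N^2\mathcal G_\theta^2$ in every row of the table, with $\langle a^\dagger a\rangle\le N$ throughout (SM, Sec. VI).

Equation (5) concerns local estimation, zero temperature and the rotating-wave coupling of Eq. (2). Its upper bound uses a cap on the photon number, not only on its mean. The exact prefactor at fixed small $N$ remains open.

In summary, we have found the long-time limit of reservoir sensing under arbitrary control and a scheme that attains it. For Ohmic-family parameters it is a Heisenberg law in both photon number and time. At a band edge with $s<1$ it is superquadratic in time, with a logarithm set by how well a pulse of finite duration can avoid a half-line of frequencies.

---

# Supplemental Material

## I. State of the sensor

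Let $U_c(t)$ be the propagator of $H_c$ and $a(t)=U_c^\dagger aU_c$, so that $a^\dagger(t)a(t)\le N$. By enlarging the ancilla, we may take the initial state $\psi$ to be pure.

For any causal convolution $R$ with integrable kernel, and any bounded $V$ defined on $L^2[0,T]$, put

$$\psi_m(t_1,\dots,t_m)=\mathcal T\Big\{a(t_1)\cdots a(t_m)\,e^{-\iint_{t>t'}R(t,t')a^\dagger(t)a(t')}\Big\}\psi,$$

$$\Psi[R,V]=\bigoplus_{m\ge0}\frac{(-i)^m}{\sqrt{m!}}\,V^{\otimes m}\psi_m.\tag{S1}$$

Here $\mathcal T$ denotes time ordering. Since $\|\psi_m\|_{L^2}\le(NT)^{m/2}\exp(N\iint|R|)$, the series converges absolutely and is entire in $(R,V)$. For the operators of Eq. (9), Wick's theorem identifies $\Psi$ with the final state of sensor, ancilla and reservoir in the interaction picture.

The reduced state depends on $V$ only through $B=V^\dagger V$. Write $X_+\varrho=X\varrho$ and $X_-\varrho=\varrho X$. The reduced state then takes the influence-functional form [17]

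$$\begin{aligned}\varrho[R,B]=\mathcal T\exp\Big\{&-\iint_{t>t'}\big[R(t,t')\,a_+^\dagger(t)a_+(t')+R^*(t,t')\,a_-(t)a_-^\dagger(t')\big]\\&+\iint B(t,t')\,a_-^\dagger(t)a_+(t')\Big\}|\psi\rangle\langle\psi|.\end{aligned}\tag{S2}$$

We need a norm estimate for pairs $(R,V)$ that do not describe a physical reservoir. For a bounded function $e(t)\ge0$,

$$V^\dagger V\le R+R^\dagger+e\quad\Longrightarrow\quad\|\Psi[R,V]\|^2\le\exp\Big(N\int_0^Te\,dt\Big).\tag{S3}$$

To prove this, set $B=R+R^\dagger+e\ge0$. Tensor powers preserve the order of positive operators, so

$$\|\Psi[R,V]\|^2\le\sum_m\frac1{m!}\langle\psi_m,B^{\otimes m}\psi_m\rangle=\mathrm{Tr}\,\varrho[R,B].$$

Let $d(t)=\{e(t)[N-a^\dagger(t)a(t)]\}^{1/2}$, and add $\int d_+d_-\,dt$ to the exponent of Eq. (S2). Each new contribution to the trace is an integral of terms $\langle\psi',B^{\otimes m}\psi'\rangle\ge0$, where $\psi'$ is $\psi_m$ with time-ordered factors $d$ inserted. The trace therefore does not decrease. The exponent becomes

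$$-\iint_{t>t'}\big[R\,(a_+^\dagger-a_-^\dagger)(t)\,a_+(t')+R^*\,(a_--a_+)(t)\,a_-^\dagger(t')\big]+\int(e\,a_+a_-^\dagger+d_+d_-)\,dt.$$

We now use the standard largest-time argument. Expand the exponential and consider the latest factor of a term under the trace. If it is local in time, it acts as the number $Ne(t)$ and can be removed. If it belongs to the double integral, it is a commutator and the trace vanishes. Hence only purely local terms survive. They sum to $\exp(N\int e)$, which proves Eq. (S3).

## II. Derivation of Eq. (13)

**Complex continuation.** For $z\in\mathbb C$, put $R_z=R+z\dot R$ and $V_z=V+zY$. Equation (12) gives

$$V_z^\dagger V_z-R_z-R_z^\dagger=2(\mathrm{Im}\,z)K+|z|^2Y^\dagger Y.$$

Define

$$\sigma=\frac N2\int(w_++w_-),\qquad\sigma_0=\frac N2\int(w_+-w_-),\qquad y=\sqrt{NT}\,\|Y\|.$$

By Eq. (S3), the entire function $\Psi(z)=e^{i\sigma_0z}\Psi[R_z,V_z]$ obeys

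$$\|\Psi(z)\|\le\exp\big(\sigma|\mathrm{Im}\,z|+y^2|z|^2/2\big).\tag{S4}$$

The Hermitian part of Eq. (12) reads $V^\dagger Y+Y^\dagger V=\dot C$. For real $z$, the reduced state of $\Psi(z)$ thus agrees with $\varrho_{\theta+z}$ to first order. It follows that $\sqrt{\mathcal F_\theta}\le2\|\Psi'(0)\|$.

**Bounding the derivative.** We adapt the interpolation proof of Bernstein's inequality [18]. We may assume $y>0$, since $y=0$ follows as a limit. Let $\phi(z)$ be the component of $\Psi(z)$ along an arbitrary unit vector. Put $m=\lfloor\sigma/\pi y\rfloor+1$ and $\bar\sigma=m\pi y\in(\sigma,\sigma+\pi y]$.

Integrate $\phi(z)/(2\pi i\,z^2\cos\bar\sigma z)$ around the square with corners $(\pm1\pm i)/y$. On this square,

$$|\cos\bar\sigma z|\ge0.49\,e^{\bar\sigma|\mathrm{Im}z|},\qquad1\le y^2|z|^2\le2,$$

so the integral has modulus at most $7.1y$.

The residue at zero is $\phi'(0)$. The other poles are the $2m$ points $z_j=(j+\frac12)\pi/\bar\sigma$ with $|z_j|<1/y$. At these points $|\phi(z_j)|\le1+y^2z_j^2$. Using $\sum_{j\in\mathbb Z}(j+\frac12)^{-2}=\pi^2$, we find

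$$|\phi'(0)|\le\sum_j\frac{1+y^2z_j^2}{\bar\sigma z_j^2}+7.1y\le\bar\sigma+\frac{2y}\pi+7.1y\le\sigma+11y.$$

This holds for every protocol and proves Eq. (13).

**A convenient form.** Suppose we are given:

- a Hermitian $K_1$ with $-w_-\le K_1\le w_+$, and the remainder $M=\dot R-iK_1$;
- a bounded $Y_0$ with $V^\dagger Y_0+Y_0^\dagger V=\dot C$;
- a number $\epsilon\ge1/(NT)$, and the spectral projector $Q$ of $C$ onto $[0,\epsilon]$.

Then

$$\sqrt{\mathcal F_\theta^\star}\le N\!\int_0^T\!(w_++w_-)\,dt+NT\Big[4\|M^\dagger Q\|+48\sqrt\epsilon\,\|Y_0Q\|+\frac{44\|M\|}{\sqrt{\epsilon NT}}\Big].\tag{S5}$$

So $K_1$ has to approximate the signal only on the weakly emitting waveforms in the range of $Q$.

For the proof, set $P=1-Q$ and $D=M-V^\dagger Y_0Q$. Since $M+M^\dagger=\dot C$, the block $QDQ$ is anti-Hermitian. Define

$$iK_2=QD-PD^\dagger Q,\qquad Y=Y_0Q+VC^{-1}P(D+D^\dagger Q).$$

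Then $K_2$ is Hermitian, and

$$V^\dagger Y=M-D+PD+PD^\dagger Q=\dot R-i(K_1+K_2).$$

We have $\|VQ\|\le\sqrt\epsilon$, $\|VC^{-1}P\|\le\epsilon^{-1/2}$, $\|VC^{-1}PV^\dagger\|\le1$ and $PD^\dagger Q=PM^\dagger Q$. These give

$$\|K_2\|\le2\|M^\dagger Q\|+2\sqrt\epsilon\,\|Y_0Q\|,\qquad\|Y\|\le2\|Y_0Q\|+2\epsilon^{-1/2}\|M\|.$$

Equation (13), with $w_\pm+\|K_2\|$ in place of $w_\pm$, yields Eq. (S5).

## III. The reservoir in logarithmic time

From now on we choose units and a rotating frame in which the nominal values are $\omega_c=1$ and $\omega_u=0$. Constants hidden in $\lesssim$ and $O(\cdot)$ are independent of $N$ and $T$ in the regime of Eq. (5). This section concerns case (a), where $0<\gamma<2$, $L\to\infty$ and $L^4\lesssim T$.

**Power-law kernel.** From $\nu(\tau)=A\Gamma(1+s)e^{-i\omega_u\tau}(\omega_c^{-1}+i\tau)^{-1-s}$ we obtain

$$\dot\nu(\tau)=\kappa(\tau)\Big(1+\frac1{i\tau}\Big)^{-1-s},\qquad\kappa(\tau)=-\frac{c\,(i\tau)^{\gamma-1}}{\Gamma(\gamma)}\qquad(\tau>0).$$

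Set $\kappa=0$ for $\tau<0$, and let $R_0$ be convolution with $\kappa$. Young's inequality gives $\|\dot R\|,\|R_0\|\lesssim T^\gamma$ and

$$\|\dot R-R_0\|\lesssim\int_0^T\frac{\tau^{\gamma-1}}{1+\tau}\,d\tau\lesssim(1+T^{\gamma-1})\ln T=o\big((T/L)^\gamma\big).\tag{S6}$$

**Change of variable.** Let

$$x=\ln\frac t{T-t},\qquad\beta=\frac{dt}{dx}=\frac{t(T-t)}T=\frac T{4\cosh^2(x/2)},\qquad p=-i\partial_x.$$

We identify $L^2[0,T]$ with $L^2(\mathbb R,dx)$ through the unitary map $g\mapsto\sqrt\beta\,g$. The basic identity is

$$t-t'=2\sqrt{\beta(x)\beta(x')}\,\sinh\frac{x-x'}2.\tag{S7}$$

The projector onto positive frequencies has kernel $1/[2\pi i(t-t'-i0)]$. By Eq. (S7), its compression to $[0,T]$ becomes convolution with $1/[4\pi i\sinh(x/2-i0)]$. Since $\int_{\mathbb R}\sin(kx)\,dx/\sinh(x/2)=2\pi\tanh\pi k$, we obtain

$$\frac1{2\pi}\int_0^\infty|\hat g(\omega)|^2d\omega=\Big\langle g,\frac1{1+e^{2\pi p}}\,g\Big\rangle.\tag{S8}$$

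This is the known diagonalization of the finite Hilbert transform [19]. It is the origin of the factor $2\pi$ in Eq. (6).

**Signal at large $p$.** For $\lambda\ge1$, define

$$K_\lambda=c\,W\,h(p)\,W,\qquad W=\beta^{\gamma/2},\qquad h(k)=\max(k,\lambda)^{-\gamma}.$$

Then $0\le K_\lambda/c\le(\beta/\lambda)^\gamma$. We claim that

$$\big\|(R_0-iK_\lambda)^\dagger\,\mathbf 1_{p\ge\lambda}\big\|\lesssim T^\gamma\lambda^{-\gamma-1}.\tag{S9}$$

By Eq. (S7), $R_0^\dagger$ maps $e^{ikx}$ to $-c\,i^{1-\gamma}m(x,k)e^{ikx}$, where

$$m(x,k)=\frac1{\Gamma(\gamma)}\int_0^\infty v^{\gamma-1}q(x,v)e^{ikv}dv,\qquad q(x,v)=W(x)W(x+v)\Big[\frac{2\sinh(v/2)}v\Big]^{\gamma-1}.$$

We have $\beta\le Te^{-|x|}$ and $1\le2\sinh(v/2)/v\le e^{v/2}$. Therefore

$$q(x,v)\le T^\gamma e^{-\gamma_0(|x|+v)},\qquad\gamma_0=\tfrac14\min(\gamma,1).$$

All derivatives of $\ln q$ are bounded, so each derivative of $q$ obeys the same estimate up to a constant.

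Write $q=W(x)^2e^{-v}+v\,q_1(x,v)$, where $q_1$ obeys these estimates too. The first term contributes $W^2(1-ik)^{-\gamma}$ to $m$. For the second, split the integral smoothly at $v\sim1/k$. Estimate the inner part directly, and integrate the outer part by parts three times. Both parts are $O(T^\gamma e^{-\gamma_0|x|}k^{-\gamma-1})$, because $\gamma<2$. The same argument applies after differentiating in $x$. Thus, for $k\ge1$,

$$m=i^\gamma W^2k^{-\gamma}+m_1,\qquad|m_1|+|\partial_xm_1|\lesssim T^\gamma e^{-\gamma_0|x|}k^{-\gamma-1}.$$

The operator with symbol $m_1\mathbf 1_{k\ge\lambda}$ equals $\int dx'\,\mathbf 1_{x>x'}\,\partial_xm_1(x',p)\,\mathbf 1_{p\ge\lambda}$. Its norm is therefore $O(T^\gamma\lambda^{-\gamma-1})$. Up to this error, $R_0^\dagger$ equals $-icW^2h(p)$ on $p\ge\lambda$.

Finally, $h$ has Lipschitz constant $\gamma\lambda^{-\gamma-1}$, so $\|[h(p),e^{ivx}]\|\le\gamma|v|\lambda^{-\gamma-1}$. Expanding the Schwartz function $W$ in plane waves gives $\|W[W,h(p)]\|\lesssim T^\gamma\lambda^{-\gamma-1}$. This proves Eq. (S9).

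## IV. Upper bound on the quantum Fisher information

### Singular parameters

Fix $0<\delta<1/2$. We apply Eq. (S5) with

$$\epsilon=\frac{e^{\delta L}}{NT}=T^{-s}e^{-(1-\delta)L},\qquad\lambda=\frac{(1-2\delta)L}{2\pi}.$$

**Step 1: choice of $K_1$.** Waveforms far above the cutoff also emit weakly. We remove them by a slight smoothing.

Put $n=\lceil L\rceil$ and $b=T/L^3$. Let $\mu$ be the $n$-fold convolution of the uniform probability density on $[0,b/n]$. Let $S:L^2[0,T]\to L^2[0,T+b]$ be convolution with $\mu$. Then

$$\|S\|\le1,\qquad|\hat\mu(\omega)|\le\min\{1,(2n/b|\omega|)^n\}.$$

In Steps 1 and 2, the objects $R_0$, $K_\lambda$, $\beta$ and $p$ refer to the interval $[0,T+b]$. Set $K_1=S^\dagger K_\lambda S$. Since $|Sf|^2\le\mu*|f|^2$,

$$0\le K_1/c\le\lambda^{-\gamma}\int\mu(v)\,\beta(t+v)^\gamma\,dv,$$

where $\beta$ is read as a function of time. One of $w_\pm$ can therefore be taken to vanish, and

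$$\int_0^T(w_++w_-)\,dt\le|c|\lambda^{-\gamma}\int_0^{T+b}\beta^\gamma dt=\frac{1+o(1)}{(1-2\delta)^\gamma}\,\mathcal G_\theta.\tag{S10}$$

The kernel of $S^\dagger R_0S$ is an average of $\kappa(t-t'+v)$ over $|v|\le b$. For such $v$,

$$\int_{-T}^T|\kappa(\tau+v)-\kappa(\tau)|\,d\tau\lesssim b^\gamma+bT^{\gamma-1}=o\big((T/L)^\gamma\big).$$

Together with Eq. (S6), this gives

$$\|M-S^\dagger(R_0-iK_\lambda)S\|=o\big((T/L)^\gamma\big),\qquad\|M\|\lesssim T^\gamma.\tag{S11}$$

**Step 2: weak emission forces $p\ge\lambda$.** Let $f=Qf$ with $\|f\|=1$, so that $\int J|\hat f|^2\le\epsilon$. Put $g=Sf$. We split the positive frequencies at

$$\omega_1=\frac1{2n^2T},\qquad\omega_2=\frac{2en}b\lesssim\frac{L^4}T\lesssim1.$$

Above $\omega_2$ we have $|\hat\mu|\le e^{-n}$, so $\int_{\omega_2}^\infty|\hat g|^2\le2\pi e^{-2n}$.

On $[\omega_1,\omega_2]$ we have $J\gtrsim T^{-s}L^{-4}$, because $|s|<1$. Hence $\int_{\omega_1}^{\omega_2}|\hat f|^2\lesssim L^4e^{-(1-\delta)L}$.

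For the range below $\omega_1$, let $\pi_n$ be the Taylor polynomial of $\hat f$ at zero of degree $n-1$. On $[0,1/T]$ it differs from $\hat f$ by at most $\sqrt T/n!$. Expansion in Legendre polynomials gives $\sup_{[0,1/T]}|\pi_n|^2\le n^2T\int_0^{1/T}|\pi_n|^2$. It follows that $\int_0^{\omega_1}|\pi_n|^2\le\int_{\omega_1}^{1/T}|\pi_n|^2$, and so

$$\int_0^{\omega_1}|\hat f|^2\lesssim\int_{\omega_1}^{\omega_2}|\hat f|^2+(n!)^{-2}.$$

The three ranges together give $\int_0^\infty|\hat g|^2\lesssim L^4e^{-(1-\delta)L}$. By Eq. (S8),

$$\|\mathbf 1_{p<\lambda}\,g\|^2\lesssim e^{2\pi\lambda}L^4e^{-(1-\delta)L}=L^4e^{-\delta L}.$$

Equation (S9) now yields

$$\|(R_0-iK_\lambda)^\dagger g\|\lesssim T^\gamma\big(\lambda^{-\gamma-1}+L^2e^{-\delta L/2}\big).$$

Combining this with Eq. (S11), we obtain

$$\|M^\dagger Q\|=o\big((T/L)^\gamma\big).\tag{S12}$$

**Step 3: choice of $Y_0$.** For $\theta=\eta$, take $Y_0=V/2\eta$. Then $\sqrt\epsilon\,\|Y_0Q\|\lesssim\epsilon=T^\gamma e^{-(1-\delta)L}$.

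For $\theta=\omega_u$, take $Y_0f=iV(tf)$. We claim that $\|Y_0Q\|\lesssim T^{1-s/2}$.

If $s\le0$, this follows from $\|C\|\lesssim T^{-s}$. That estimate uses $\|C\|\le2\int_0^T|\nu|$ for $s<0$ and $\|C\|\le2\pi\sup J$ for $s=0$.

If $0<s<1$, write $t=T\int\zeta(v)e^{ivt/T}dv$ on $[0,T]$, with a fixed Schwartz function $\zeta$. The function $\sqrt J$ is Hölder continuous on $\mathbb R$ with exponent $s/2$. For a unit vector $f=Qf$ we therefore have

$$\|V(e^{ivt/T}f)\|\le\|Vf\|+O(|v/T|^{s/2})\lesssim T^{-s/2}(1+|v|^{s/2}).$$

Integration against $T|\zeta(v)|$ proves the claim.

For both parameters,

$$\sqrt\epsilon\,\|Y_0Q\|\lesssim T^\gamma e^{-(1-\delta)L/2}.\tag{S13}$$

**Conclusion.** We also have $\|M\|/\sqrt{\epsilon NT}\lesssim T^\gamma e^{-\delta L/2}$. By Eqs. (S12) and (S13), the whole bracket in Eq. (S5) is $o((T/L)^\gamma)$. Equation (S10) then gives

$$\limsup\frac{\sqrt{\mathcal F_\theta^\star}}{N\mathcal G_\theta}\le(1-2\delta)^{-\gamma}.$$

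Letting $\delta\to0$ proves the upper bound in case (a).

### Regular parameters

In case (b), $|\dot\nu(\tau)|\lesssim(1+\tau)^{-1-s}\ln(2+\tau)$ is integrable. The function

$$\dot\Sigma(\omega)=-i\int_0^\infty\dot\nu(\tau)e^{i\omega\tau}d\tau$$

is therefore continuous on $\mathbb R$ and vanishes at infinity. For $\omega<0$ it is real and equals the $\theta$-derivative of the self-energy in Eq. (4). The operator $\dot R$ is the compression to $[0,T]$ of the Fourier multiplier $i\dot\Sigma$.

Put $w_\pm=\sup_{E<0}[\pm\dot\Sigma(E)]\ge0$. Let $\Sigma_1$ be $\mathrm{Re}\,\dot\Sigma$ clipped to $[-w_-,w_+]$, and let $K_1$ be the compression of this multiplier.

The continuous function $\dot\Sigma-\Sigma_1$ vanishes for $\omega\le0$ and at infinity. For every $\delta>0$ there is thus a constant $c_\delta$ with $|\dot\Sigma-\Sigma_1|^2\le\delta+c_\delta J$. Hence $\|M^\dagger Q\|^2\le\delta+c_\delta\epsilon$.

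Both $M$ and $Y_0f=(\partial_\theta\sqrt J)\hat f$ are bounded uniformly in $T$. With $\epsilon=T^{-1/2}$, the bracket in Eq. (S5) tends to zero. This proves the upper bound in case (b).

## V. A specific sensing scheme

**Mean field.** The state $(|N-1\rangle+|N\rangle)/\sqrt2$ shows that $r_N\ge\sqrt N/2$. The uniform superposition of the top $m$ levels shows that $r_N\ge(1-1/m)\sqrt{N-m}$. Taking $m\sim\sqrt N$, and using $r_N\le\|a\|=\sqrt N$, gives $r_N^2/N\to1$.

**Imposing the amplitudes.** We use Zeno confinement by strong coupling [20]. Choose sensor states $\chi_0,\chi_1$ and smooth phases $\varphi_0(t),\varphi_1(t)$. Let $P_j$ project onto $|\chi_j,j\rangle$, where $j=0,1$ labels the ancilla. Take

$$U_c(t)=\exp\Big[i\,a^\dagger a\sum_j\varphi_j(t)|j\rangle\langle j|\Big]\,e^{-i\Omega t(P_0+2P_1)},\qquad\psi=\frac{|\chi_0,0\rangle+|\chi_1,1\rangle}{\sqrt2},$$

with $U_c(0)$ absorbed in the preparation.

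Let $\Omega\to\infty$ at fixed $N$ and $T$. By the Riemann–Lebesgue lemma, $a(t)$ converges weak-$*$ in $L^\infty$ to its block-diagonal part. That part acts on $|\chi_j,j\rangle$ as the number

$$\alpha_j(t)=e^{i\varphi_j(t)}\langle\chi_j|a|\chi_j\rangle.$$

Each term of Eq. (S2), and of its $\theta$-derivative, integrates a product of factors $a(t_i)$ or $a^\dagger(t_i)$, in separate time variables, against an integrable kernel. The terms therefore converge, and the series are uniformly dominated. The limit is a qubit state with coherence $e^{-\Phi}/2$, where

$$\Phi=\langle\alpha_1,R\alpha_1\rangle+\langle\alpha_0,R\alpha_0\rangle^*-\langle\alpha_0,C\alpha_1\rangle.$$

Choosing $X$ in Eq. (1) proportional to an equatorial Pauli operator, and using lower semicontinuity, gives

$$\mathcal F_\theta^\star\ge|\dot\Phi|^2\,e^{-\|V(\alpha_1-\alpha_0)\|^2}.\tag{S14}$$

The right side is continuous in $\alpha_j\in L^2$. The bound therefore extends to phases that are singular at the endpoints. For $\chi_0=|0\rangle$ it reduces to Eq. (10).

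**Emission of the chirp.** Let $\alpha=r_Ne^{i\lambda x(t)}$ and $\omega\ge0$. In $\hat\alpha(\omega)$, deform the contour to the circular arc $\mathrm{Im}\,x(t)=\vartheta$, with $0<\vartheta<\pi$. The integrand is analytic and bounded between the segment and the arc.

On the arc, $|e^{i\lambda x}|=e^{-\vartheta\lambda}$. The arc lies in the upper half-plane and meets the real axis transversally at $0$ and $T$. Hence

$$|\hat\alpha(\omega)|\le c_\vartheta\sqrt N\,e^{-\vartheta\lambda}\min(T,1/\omega),\tag{S15}$$

where $c_\vartheta$ depends only on $\vartheta$.

**Singular parameters.** Take $\alpha_0=0$, $\alpha_1=\alpha$ and $\lambda=(1+\delta)L/2\pi$. For $\vartheta$ close enough to $\pi$, Eq. (S15) gives

$$\|V\alpha\|^2\lesssim NT^{1-s}e^{-2\vartheta\lambda}\le e^{-\delta L/2}.\tag{S16}$$

In logarithmic time, $\alpha$ is $r_N\sqrt\beta\,e^{i\lambda x}$. Up to normalization, this is a fixed Schwartz function times $e^{i\lambda x}$. Hence $\|\mathbf 1_{p<\lambda/2}\,\alpha\|\lesssim\lambda^{-3}\|\alpha\|$. Equation (S9), applied with threshold $\lambda/2$, gives

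$$\langle\alpha,R_0\alpha\rangle=ic\,r_N^2\big\langle\beta^{(1+\gamma)/2},\,h(p+\lambda)\,\beta^{(1+\gamma)/2}\big\rangle_{L^2(dx)}+O(NT^{1+\gamma}\lambda^{-\gamma-1}).$$

Here $|h(k+\lambda)-\lambda^{-\gamma}|\lesssim|k|\lambda^{-\gamma-1}$, and $\int\beta^{1+\gamma}dx=T^{1+\gamma}\mathrm B(1+\gamma,1+\gamma)$. With Eq. (S6), we obtain

$$|\langle\alpha,\dot R\alpha\rangle|=\frac{1+o(1)}{(1+\delta)^\gamma}\,r_N^2\,\mathcal G_\theta.\tag{S17}$$

Equations (S14), (S16) and (S17), followed by $\delta\to0$, prove the lower bound in case (a).

**Regular parameters.** Fix $E_0,E_1<0$. Take $\alpha_j=r_Ne^{i\lambda x(t)-iE_jt}$ with $\lambda=\ln(NT)=o(T)$.

Equation (S15) with $\vartheta=\pi/2$ shows that $\sup_{\omega\ge0}|\hat\alpha_j|\to0$. Since $J$ and $\dot J$ are integrable, both $\|V\alpha_j\|$ and $\langle\alpha_0,\dot C\alpha_1\rangle$ tend to zero. Dominated convergence gives

$$\frac{\langle\alpha_j,\dot R\alpha_j\rangle}{r_N^2T}=\int_0^1dv\int_0^{T(1-v)}\dot\nu(\tau)\,e^{iE_j\tau}\,e^{-i\lambda[x(vT+\tau)-x(vT)]}\,d\tau\;\longrightarrow\;i\dot\Sigma(E_j).$$

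Thus $|\dot\Phi|=r_N^2T\,[\,|\dot\Sigma(E_1)-\dot\Sigma(E_0)|+o(1)]$. Taking the supremum over $E_0$ and $E_1$ completes the proof of Eq. (5).

## VI. Physical realization

**Harmonic sensor.** Let $a$ now be an untruncated mode, initially in vacuum. Prepare the ancilla in $(|0\rangle+|1\rangle)/\sqrt2$ and take

$$H_c=\omega_0a^\dagger a+|1\rangle\langle1|\,[f(t)a^\dagger+f^*(t)a].$$

Let $U=(\partial_t+i\omega_0+R)^{-1}$ with zero initial condition. Its kernel is the amplitude $u(t-t')$ of Ref. [3], which obeys $|u|\le1$. In the driven branch the sensor is in a coherent state of amplitude $\alpha=-iUf$. The ancilla coherence is $e^{-\Phi}/2$ with $\Phi=\langle f,Uf\rangle$.

Choose a smooth $\alpha$ with $|\alpha|^2\le N$ and $\alpha(0)=\alpha(T)=0$. Apply the bounded drive $f=i(\partial_t+i\omega_0+R)\alpha$, computed at the nominal $\theta$. Then

$$(-\partial_t-i\omega_0+R^\dagger)(i\alpha)=-f+iC\alpha,$$

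so $U^\dagger f=-i\alpha+iU^\dagger C\alpha$. Using $\dot U=-U\dot RU$, we find

$$2\,\mathrm{Re}\,\Phi=\|V\alpha\|^2,\qquad\dot\Phi=\langle\alpha,\dot R\alpha\rangle-\langle V\alpha,VU\dot R\alpha\rangle.$$

For any $g$,

$$\|VUg\|^2\le2\,\mathrm{Re}\langle Ug,g\rangle\le\|g\|_{L^1}^2\le T\|g\|^2.$$

The second term in $\dot\Phi$ is therefore at most $\sqrt N\,T\,\|\dot R\|\,\|V\alpha\|$ in modulus.

Now approximate the chirps of Sec. V in $L^2$ by such functions $\alpha$, with $\sqrt N$ in place of $r_N$. By Eqs. (S15) and (S16), the second term is $o(N\mathcal G_\theta)$. A measurement of the ancilla alone thus gives $[1-o(1)]N^2\mathcal G_\theta^2$ in case (a). In case (b) it gives $[1-o(1)]N^2T^2\sup_{E<0}|\dot\Sigma(E)|^2$. For $\theta=\eta$, where $\dot\Sigma$ has one sign, this is again $[1-o(1)]N^2\mathcal G_\theta^2$.

**Stored photons.** At time $t$, the mean photon number of the reservoir in a driven branch is

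$$\int J(\omega)\Big|\int_0^t\alpha(t')e^{i\omega t'}dt'\Big|^2d\omega.$$

Take $\alpha\propto e^{i\lambda x-iEt}$ with $E\le0$. The phase of the inner integrand has derivative at least $\omega+|E|+4\lambda/T$, and this derivative is monotone on each half of $[0,T]$. One integration by parts bounds the photon number by a constant times

$$N\int\frac{J(\omega)\,d\omega}{(\omega+|E|+4\lambda/T)^2}.$$

This is $O(N(T/L)^{1-s})$ in case (a), and $O(N)$ for fixed $E<0$, as stated in the main text.
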